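\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\DTWD}{\mathrm{DTWD}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\ones}{\mathrm{ones}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\title{Quadratic-Time Hardness of LCS and DTWD\\ from One Pair of Binary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Backurs and Vassilevska Williams proved that a truly subquadratic algorithm for the longest common subsequence (LCS) over $7$ symbols, or for the dynamic time warping distance (DTWD) over $5$ symbols, would give one for Most-Orthogonal Vectors, and so would refute the Strong Exponential Time Hypothesis.

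We give a short, self-contained proof of this theorem. One pair of binary sequences serves for both measures, and its analysis rests on one counting inequality. There are no weighted symbols, no nested gadgets, and no appeal to the hardness of Edit-Distance. The proof also reaches the smallest possible alphabets: two symbols for LCS and three for DTWD.
\end{abstract}

\section{Introduction}

The standard ways of measuring how similar two sequences are can be computed by dynamic programming in quadratic time. Since 2015 we have had an explanation of why they resist polynomial improvements: such an improvement would yield a faster algorithm for satisfiability. The reductions behind this explanation are built in several layers, and each layer needs an argument that an optimal alignment respects it. This paper shows that, for two central measures, most of this work can be avoided.

\paragraph{LCS.}
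Here we delete symbols from two sequences until they become equal, and ask how many symbols can survive in each.

\paragraph{DTWD.}
Here we stretch two sequences by repeating symbols until they have the same length, and ask for the fewest positions in which they can then differ.

\paragraph{Hardness assumption.}
We use the same assumption as Abboud, Backurs and Vassilevska Williams~\cite{ABV15}. It follows from the Strong Exponential Time Hypothesis (SETH)~\cite{IP01}; see Section~\ref{sec:sat}.

\begin{conjecture}[\cite{ABV15}]\label{conj}
For every $\eps>0$, no $O(n^{2-\eps}\cdot\poly(d))$ time algorithm decides, given two lists of $n$ vectors in $\{0,1\}^d$ and an integer $r\ge0$, whether some vector of the first list and some vector of the second have inner product at most $r$.
\end{conjecture}

\paragraph{Previous work.}
Backurs and Indyk~\cite{BI15} proved the quadratic lower bound for Edit-Distance. The main theorem of~\cite{ABV15} gives it, under Conjecture~\ref{conj}, for LCS over $7$ symbols and for DTWD over $5$ symbols. The LCS proof there passes through a weighted problem and analyzes a selection gadget by induction. The DTWD proof modifies the construction of~\cite{BI15} and relies on its analysis.

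Independently, Bringmann and K\"unnemann~\cite{BK15} reduced Orthogonal Vectors (the case $r=0$) to binary LCS, binary Edit-Distance and one-dimensional time warping. For each measure they design an alignment gadget and nest it three times: to form vector gadgets, to normalize them, and to select a pair. Streamlined versions of the layered LCS reduction appear in course notes~\cite{BK19,VW24}. Kuszmaul~\cite{Kus19} gave a simple reduction from Edit-Distance to DTWD. Combined with the Edit-Distance bound of~\cite{BK15}, it shows hardness over three symbols.

Two recent papers reduce Orthogonal Vectors to DTWD without going through Edit-Distance. Boneh, Golan and Kociumaka~\cite{BGK26} use five symbols and obtain tight bounds when the distance is small. Wang~\cite{Wan26} uses three symbols and obtains hardness of approximation for run-length encoded inputs. Their gadgets are specific to DTWD, and they give conclusions that we do not pursue.

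\subsection{Our results}

Our result is a simpler proof of the main theorem of~\cite{ABV15}, in the following stronger form.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} fails if, for some $\eps>0$, there is an $O(N^{2-\eps})$ time algorithm for either of these problems:
\begin{itemize}
\item LCS of two binary sequences of length at most $N$;
\item DTWD of two sequences of length $N$ over an alphabet of size $3$.
\end{itemize}
\end{theorem}

If LCS inputs must have equal lengths, as in~\cite{ABV15}, pad the shorter one with a third symbol. Thus Theorem~\ref{thm:main} contains Theorem~1 of~\cite{ABV15}. The alphabets cannot be made smaller, since unary LCS is trivial and binary DTWD takes linear time~\cite{Kus21}. For Orthogonal Vectors these alphabet sizes were already known~\cite{BK15,Kus19}; our contribution is the proof. We do not treat the additional results of~\cite{ABV15} on $k$ sequences and on approximation.

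\subsection{Technical contribution}

Two observations account for the simplification.

The first concerns how to count. The vector gadgets of our second sequence are surrounded by long runs of $1$s, which can absorb all the $1$s of the first sequence. We therefore credit those $1$s in advance. A gadget is then judged by its profit on a substring of the first sequence: the number of matches it makes, minus the number of $1$s in the substring. A plain run of $s$ zeros gives profit $s$, and Claim~\ref{cl:main} says that no substring gives more unless there is a pair of vectors with small inner product. Since the claim covers \emph{all} substrings, we never have to show that an optimal alignment has any particular shape. This one inequality replaces the separate analyses of vector gadgets, normalization and selection. The threshold $r$ enters only through $s$.

The second observation is that, when a good pair exists, our alignment writes the whole first sequence onto the second, with some mismatches but with no symbol left out. Such an alignment bounds DTWD from above, while an upper bound on LCS always bounds DTWD from below. So DTWD needs no gadgets of its own.

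Several ingredients come from earlier work. Long runs as separators, a dummy gadget that guarantees a fixed score, and end padding that makes all shifts available are used in~\cite{BI15,ABV15,BK15}. Repeating one of the lists is as in~\cite{BK15}, whose binary LCS gadget is the closest relative of our construction. Dummies alternate with real gadgets also in~\cite{BGK26,Wan26}. Interleaving a new symbol to pass to DTWD is due to~\cite{ABV15}, and the two lemmas of Section~\ref{sec:dtwd} are easy consequences of Kuszmaul's analysis of that map~\cite{Kus19}. We prove them directly, so the proof of Theorem~\ref{thm:main} uses no outside result.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For a sequence $P$, we let $P^k$ be $k$ concatenated copies of $P$, and $\ones(P)$ the number of $1$s in $P$. Substrings are contiguous and may be empty.

\subsection{Formal definitions of the similarity measures}

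\begin{definition}[LCS]
A \emph{matching} of sequences $P,Q$ is a list of pairs $(i,j)$ with $P[i]=Q[j]$ that is strictly increasing in both coordinates. $\LCS(P,Q)$ is the largest size of a matching.
\end{definition}

\begin{definition}[DTWD over symbols]
A \emph{traversal} of $P,Q$ takes one marker along each sequence, from the first position to the last. Each step advances one marker or both by one position. Every configuration visited costs $1$ if the two marked symbols differ, and $0$ otherwise. $\DTWD(P,Q)$ is the least total cost of a traversal.
\end{definition}

The next notion links the two measures.

\begin{definition}[Placement]
A \emph{placement} of $P$ on $Q$ is a strictly increasing map $\pi:[|P|]\to[|Q|]$. Position $i$ \emph{scores} if $P[i]=Q[\pi(i)]$, and the \emph{score} of $\pi$ is the number of such positions.
\end{definition}

The scoring positions give a matching, so the score is at most $\LCS(P,Q)$.

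\subsection{Satisfiability and Orthogonal Vectors}\label{sec:sat}

\begin{definition}[Most-Orthogonal Vectors~\cite{ABV15}]
The input is $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\in\{0,1\}^d$ and an integer $r\ge0$. A pair $\alpha_i,\beta_j$ is \emph{far} if $\alpha_i\cdot\beta_j=\sum_{h=1}^d\alpha_i[h]\beta_j[h]\le r$. The task is to decide whether a far pair exists.
\end{definition}

This is the problem in Conjecture~\ref{conj}. Williams~\cite{Wil05} reduced CNF-SAT to the case $r=0$, which is why SETH implies the conjecture. If $r\ge d$ then every pair is far, so from now on $r<d$.

\section{Hardness for LCS}\label{sec:lcs}

Both items of Theorem~\ref{thm:main} come from the following reduction.

\begin{theorem}\label{thm:red}
From an instance of Most-Orthogonal Vectors we can compute, in $O(nd^2)$ time, an integer $E$ and binary sequences $P_1,P_2$ with $|P_1|\le|P_2|=O(nd^2)$ such that:
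\begin{itemize}
\item if there is a far pair, some placement of $P_1$ on $P_2$ has score greater than $E$;
\item if there is no far pair, $\LCS(P_1,P_2)\le E$.
\end{itemize}
\end{theorem}

In particular, a far pair exists if and only if $\LCS(P_1,P_2)>E$. An $O(N^{2-\eps})$ time algorithm for LCS, where we may take $\eps\le1$, therefore solves Most-Orthogonal Vectors in $O(n^{2-\eps}d^4)$ time. This gives the first item of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Set
\[
M=2d,\qquad z=(d+1)M,\qquad s=z-r-1,
\]
and note that $s\ge z-d$. With $\bar\beta[h]=1-\beta[h]$, the \emph{vector gadgets} are
\begin{align*}
\VG_1(\alpha)&=0^M\;1^{\alpha[1]}\;0^M\;1^{\alpha[2]}\;\cdots\;0^M\;1^{\alpha[d]}\;0^M,\\
\VG_2(\beta)&=0^M\;\bar\beta[1]\;0^M\;\bar\beta[2]\;\cdots\;0^M\;\bar\beta[d]\;0^M.
\end{align*}
The place after the $h$th displayed copy of $0^M$ is \emph{slot} $h$, for $h\in[d]$. In $\VG_1(\alpha)$ a slot is empty or holds a $1$, so this gadget has exactly $z$ zeros. In $\VG_2(\beta)$ every slot holds one symbol, so this gadget has length $z+d$.

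Let $D=0^s$ be the \emph{dummy}, let $q=z+d+2M$, and define
\begin{align*}
P_1&=\Bigl(\bigcirc_{i=1}^{n}\;D\;1^M\;\VG_1(\alpha_i)\;1^M\Bigr)^3,\\
P_2&=1^{|P_1|}\;\VG_2(\beta_1)\;1^q\;\VG_2(\beta_2)\;1^q\cdots1^q\;\VG_2(\beta_n)\;1^{|P_1|},\\
E&=\ones(P_1)+ns,
\end{align*}
where $\bigcirc$ denotes concatenation. We call the dummies and vector gadgets of $P_1$ its \emph{blocks}. The bounds on length and time are immediate, and the next two lemmas prove the two guarantees.

\begin{lemma}\label{lem:yes}
If $\alpha_i,\beta_j$ is a far pair, some placement of $P_1$ on $P_2$ has score at least $E+1$.
\end{lemma}

\begin{proof}
Take $\VG_1(\alpha_i)$ in the middle third of $P_1$. There are at least $n$ dummies on each side of it. Choose the nearest $j-1$ on its left and the nearest $n-j$ on its right. We place these $n$ blocks, in order, on $\VG_2(\beta_1),\dots,\VG_2(\beta_n)$.

Each chosen dummy goes on zeros and scores $s$. The block $\VG_1(\alpha_i)$ goes on $\VG_2(\beta_j)$, each copy of $0^M$ and each slot on its counterpart. All of its $z$ zeros score, and so do all but $\alpha_i\cdot\beta_j\le r$ of its $1$s.

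Between consecutive chosen blocks, $P_1$ reads $1^M$ or $1^M\,\VG_1(\alpha)\,1^M$ for some $\alpha$. This has length at most $q$, and we place it on the corresponding run $1^q$. The remaining prefix and suffix go on the two runs $1^{|P_1|}$. Every $1$ in these parts scores. The total is at least $\ones(P_1)-r+z+(n-1)s=E+1$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is no far pair, then $\LCS(P_1,P_2)\le E$.
\end{lemma}

\begin{proof}
We first bound what one gadget of $P_2$ can achieve.

\begin{claim}\label{cl:main}
For every substring $I$ of $P_1$ and every $\beta\in\{\beta_1,\dots,\beta_n\}$,
\[
\LCS(I,\VG_2(\beta))\le\ones(I)+s.
\]
\end{claim}

\begin{proof}
If $I$ has at most $s$ zeros, the right side is at least $|I|$. If $I$ has at least $M$ ones, the right side is at least $M+z-d=|\VG_2(\beta)|$. So assume that $I$ has more than $s$ zeros and fewer than $M$ ones.

Blocks are separated by $1^M$, so the zeros of $I$ all lie in one block. A dummy has too few zeros, so this block is $\VG_1(\alpha)$ for some $\alpha$ in the first list. Moreover, $I$ misses at most $r<M$ of its $z$ zeros, and therefore contains all of its $1$s. Fix a matching of $I$ and $\VG_2(\beta)$.

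\emph{Case 1: the $1$ in some slot $h$ of $\VG_1(\alpha)$ is matched to a slot $h'\ne h$.} Suppose $h'<h$. Then $\VG_1(\alpha)$ has $hM$ zeros before slot $h$, while $\VG_2(\beta)$ has at most $h'M+d\le hM-d$ symbols before slot $h'$. So at least $d$ zeros of $\VG_1(\alpha)$ are unmatched. If $h'>h$, counting from the right end gives the same conclusion. Hence the matching has at most $z-d\le s$ pairs of zeros, and at most $\ones(I)$ pairs of $1$s.

\emph{Case 2: every matched $1$ of $\VG_1(\alpha)$ goes to the slot with the same number.} Whenever $\alpha[h]=\beta[h]=1$, slot $h$ holds $1$ in $\VG_1(\alpha)$ and $0$ in $\VG_2(\beta)$, so this $1$ of $I$ is unmatched. As $\alpha,\beta$ is not far, this happens at least $r+1$ times. Hence the matching has size at most $z+\ones(I)-(r+1)=\ones(I)+s$.
\end{proof}

Now take any matching of $P_1$ and $P_2$. Since it preserves order, we can cut $P_1$ into substrings $G_0I_1G_1\cdots I_nG_n$ so that $I_j$ is matched only into $\VG_2(\beta_j)$, and $G_0,\dots,G_n$ only into the runs of $1$s around these gadgets. By the claim, its size is at most
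\[
\sum_{j=0}^n\ones(G_j)+\sum_{j=1}^n\bigl(\ones(I_j)+s\bigr)=\ones(P_1)+ns=E.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:red}.
\end{proof}

\section{Hardness for DTWD}\label{sec:dtwd}

We keep the sequences $P_1,P_2$ of Theorem~\ref{thm:red}. Let $m=|P_2|$. Using a new symbol $2$, define two sequences of length $2m+1$:
\[
S_1=2\,P_1[1]\,2\,P_1[2]\cdots2\,P_1[|P_1|]\,2\;2^{\,2(m-|P_1|)},
\qquad
S_2=2\,P_2[1]\,2\,P_2[2]\cdots2\,P_2[m]\,2.
\]

\begin{theorem}\label{thm:dtwd}
A far pair exists if and only if $\DTWD(S_1,S_2)<m-E$.
\end{theorem}

\begin{proof}
If there is no far pair, Theorem~\ref{thm:red} and Lemma~\ref{lem:lower} below give $\DTWD(S_1,S_2)\ge m-E$. If there is one, Theorem~\ref{thm:red} and Lemma~\ref{lem:upper} below give $\DTWD(S_1,S_2)<m-E$.
\end{proof}

Since $m=O(nd^2)$, the second item of Theorem~\ref{thm:main} follows just as the first did. It remains to prove the two lemmas, which use nothing about the structure of $P_1$ and $P_2$.

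\begin{lemma}\label{lem:lower}
$\DTWD(S_1,S_2)\ge m-\LCS(P_1,P_2)$.
\end{lemma}

\begin{proof}
Fix a traversal of cost $c$. Call $j\in[m]$ \emph{clean} if no cost is incurred while the second marker is on $P_2[j]$ or on the $2$ right after it. Different indices concern disjoint sets of configurations, so at least $m-c$ indices are clean.

Let $j$ be clean. When the second marker arrives at $P_2[j]$, the first is on an equal symbol, say $P_1[i_j]$. When the second marker arrives at the next $2$, the first is also on a $2$, so it has moved past $P_1[i_j]$. Thus $i_j$ is strictly increasing over the clean indices, and the pairs $(i_j,j)$ form a matching of size at least $m-c$.
\end{proof}

\begin{lemma}\label{lem:upper}
If a placement $\pi$ of $P_1$ on $P_2$ has score $t$, then $\DTWD(S_1,S_2)\le m-t$.
\end{lemma}

\begin{proof}
Both markers start on a $2$. In round $j=1,\dots,m$, the second marker moves to $P_2[j]$ and then to the next $2$. If $j=\pi(i)$ for some $i$, the first marker moves along with it, to $P_1[i]$ and then to the next $2$. Otherwise it waits on its $2$. The round costs $0$ if $j$ is the image of a scoring position, and $1$ otherwise. Finally, the first marker crosses its remaining $2$s at no cost.
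\end{proof}

\paragraph{Edit-Distance.}
The same two bounds hold for the Edit-Distance from $P_1$ to $P_2$. A placement of score $t$ turns $P_1$ into $P_2$ by $m-t$ insertions and substitutions. Conversely, the symbols of $P_2$ that no edit creates form a common subsequence, so at least $m-\LCS(P_1,P_2)$ edits are needed. Theorem~\ref{thm:red} therefore also reproves the lower bound of~\cite{BI15,BK15} for binary Edit-Distance, under Conjecture~\ref{conj}.

\end{document}
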